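\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\hypersetup{citecolor=red, colorlinks=true, linkcolor=blue}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm d}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\mmid}{\mathbin{\|}}
\newcommand{\CP}{C_{\rm P}}
\newcommand{\CLS}{C_{\rm LS}}
\newcommand{\KP}{K_{\rm P}}
\newcommand{\KLS}{K_{\rm LS}}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\Ber}{Ber}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[Optimal log-Sobolev inequalities for mixtures]{Optimal log-Sobolev inequalities for mixture distributions}
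\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a universal factor, the optimal log-Sobolev constant of a mixture $\int P_x\,\D\mu(x)$ in terms of the log-Sobolev constants of its components and a moment of their exponentiated pairwise R\'enyi divergences. The result covers all moments and all R\'enyi orders greater than one, it fails at both endpoints, and it improves the theorem of Chen, Chewi, and Niles-Weed. We also show that the worst mixture of any family can be sought among mixtures of two components. This leads to the exact constant for Gaussian convolutions: among all measures whose support has at most a given diameter, in any dimension, the symmetric two-point measure is extremal, and for it the log-Sobolev and Poincar\'e constants coincide.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e and log-Sobolev inequalities control concentration of measure and the convergence of Markov processes~\cite{BGL14}. They behave well under products and Lipschitz maps, but mixing can destroy them, since components which barely overlap create a bottleneck. This paper is about how much can be lost.

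Two examples have guided the subject. The first is the convolution $\mu*\gamma_{0,t}$ of a measure $\mu$ on $\R^d$, supported in a ball of radius $R$, with the centered Gaussian of covariance $tI_d$. After the works~\cite{Zim13,WW16,BGMZ18}, Chen, Chewi, and Niles-Weed~\cite{CCN21} proved the conjecture that its log-Sobolev constant is bounded independently of $d$. Their bound is $6\,(4R^2+t)\,e^{4R^2/t}$, and they gave an example whose constant is at least $\frac14R^2e^{R^2/(8t)}$ for small $t$. The best upper bound that we know of is $t\,e^{R^2/t}$. It follows from a Lipschitz transport map of Mikulincer and Shenfeld~\cite[Theorem 2]{MS}, who also show that their Lipschitz estimate is sharp.

The second example is the mixture $(1-q)P_0+qP_1$ of two measures~\cite{CM10,Sch19}. Its log-Sobolev constant may blow up as $q\to0$, even if its Poincar\'e constant stays bounded.

Both examples are covered by the main theorem of~\cite{CCN21}. Suppose that each $P_x$ satisfies a log-Sobolev inequality with constant $1$. Let $K$ be the $L^p(\mu\otimes\mu)$ norm of $1+\chi^2(P_x\mmid P_{x'})$, where $p>1$, and let $p^*=p/(p-1)$. That theorem bounds the Poincar\'e and log-Sobolev constants of $\int P_x\,\D\mu(x)$ by
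\begin{align}\label{eq:ccn}
    p^*+K^{p^*}\qquad\text{and}\qquad 3\,(p^*+K^{p^*})\,(1+p^*\log K)\,,
\end{align}
respectively. Unlike two-scale criteria (see~\cite{Sri25} and the references there), it requires no functional inequality for $\mu$. We find the true size of both constants.

\begin{thm*}[informal]
In this setting, the Poincar\'e constant of the mixture is at most $K$, even for $p=1$, and the largest possible log-Sobolev constant is of order
\begin{align*}
    p^*+K\min\Bigl\{1,\frac{p^*}{\log(eK)}\Bigr\}\,.
\end{align*}
If $1+\chi^2$ is replaced by the exponential of the R\'enyi divergence of any order $\alpha>1$, the only change in the log-Sobolev constant is that the first term becomes $p^*/(\alpha-1)$.
\end{thm*}

Thus $K^{p^*}$ can be replaced by $K$. For uniformly bounded divergences, the correct order is $K/\log K$ rather than $K\log K$. The upper and lower bounds for the log-Sobolev constant match up to a universal factor, which we do not determine.

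For Gaussian convolutions we obtain the exact answer. If the support of $\mu$ has diameter at most $2R$, then the log-Sobolev constant of $\mu*\gamma_{0,t}$ is at most the Poincar\'e constant of the one-dimensional measure $\frac12(\delta_{-R}+\delta_R)*\gamma_{0,t}$, and equality is attained in every dimension. This constant is asymptotic to
\begin{align*}
    \Bigl(\frac{\pi t}2\Bigr)^{3/2}\,\frac{e^{R^2/(2t)}}{R}\qquad\text{as } R^2/t\to\infty\,.
\end{align*}
The proof rests on the observation that the first example above is a special case of the second: the worst mixture of a family never needs more than two components.

Section~\ref{scn:background} fixes notation. Section~\ref{scn:main} contains the main theorem, the examples showing its sharpness, and the reduction to two components. In Section~\ref{scn:applications} we find the exact constant for Gaussian convolutions, extend the dimension-free inequality for sub-Gaussian measures to the whole range in which it is true, and return to mixtures of two distributions.

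\section{Background and notation}\label{scn:background}

We work in the setting of~\cite{CCN21}. Let $\sY$ be a Polish space and $\cA$ a vector space of bounded measurable functions on $\sY$ which contains the constants. Let $\Gamma:\cA\times\cA\to\cA$ be symmetric and bilinear, with $\Gamma(f):=\Gamma(f,f)\ge0$ and $\Gamma(1)=0$. By the Cauchy--Schwarz inequality, $\Gamma(f+c)=\Gamma(f)$ for constants $c$. On $\R^d$ we always take $\cA=C_{\rm b}^\infty(\R^d)$ and $\Gamma(f)=\|\nabla f\|^2$.

For a probability measure $\rho$ and $g\ge0$, put $\ent_\rho g=\E_\rho[g\log g]-\E_\rho g\log\E_\rho g$. The Poincar\'e constant $\CP(\rho)$ and the log-Sobolev constant $\CLS(\rho)$ are the least constants $C\in[0,\infty]$ for which, respectively,
\begin{align}
    \var_\rho f&\le C\E_\rho\Gamma(f)\qquad\text{for all }f\in\cA\,,\tag{PI}\label{eq:pi}\\
    \ent_\rho f^2&\le2C\E_\rho\Gamma(f)\qquad\text{for all }f\in\cA\,.\tag{LSI}\label{eq:lsi}
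\end{align}
One always has $\CP(\rho)\le\CLS(\rho)$. We use the variational inequalities
\begin{align}\label{eq:variational}
    \E_\rho\Bigl[g\log\frac{h}{\E_\rho h}\Bigr]\le\ent_\rho g\le\E_\rho\Bigl[g\log\frac gT-g+T\Bigr]\,,
\end{align}
valid for positive integrable functions $h$ and constants $T>0$. We also use Rothaus's lemma~\cite[Lemma 5.1.4]{BGL14}: for bounded $h$ and $c\in\R$,
\begin{align}\label{eq:rothaus}
    \ent_\rho(h+c)^2\le\ent_\rho h^2+2\E_\rho h^2\,.
\end{align}
Here $h$ need not be centered; the proof is recalled in Appendix~\ref{scn:rothaus}.

For $1<\alpha<\infty$, the R\'enyi divergence of order $\alpha$ is
\begin{align*}
    D_\alpha(\pi\mmid\rho):=\frac1{\alpha-1}\log\E_\pi\Bigl[\Bigl(\frac{\D\pi}{\D\rho}\Bigr)^{\alpha-1}\Bigr]\,,
\end{align*}
with the value $+\infty$ unless $\pi\ll\rho$. It is nonnegative and nondecreasing in $\alpha$, and $\exp D_2=1+\chi^2$. We write $D_1$ for the Kullback--Leibler divergence. The exponent dual to $p$ is denoted $p^*$, with $\infty^*=1$.

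\section{Main theorem}\label{scn:main}

Let $(P_x)_{x\in\sX}$ be a Markov kernel from a Polish space $\sX$ to $\sY$, let $\mu$ be a probability measure on $\sX$, and let $\mu P:=\int P_x\,\D\mu(x)$. Throughout, $X$ and $X'$ are independent with law $\mu$. Let $\KP$ and $\KLS$ be the least constants with which $\mu$-almost every $P_x$ satisfies~\eqref{eq:pi} and~\eqref{eq:lsi}, respectively. For $0<p\le\infty$, set
\begin{align*}
    \kappa_\alpha(x,x'):=\exp D_\alpha(P_x\mmid P_{x'})\,,\qquad K_{p,\alpha}:=\|\kappa_\alpha(X,X')\|_{L^p}\ge1\,.
\end{align*}
The quantity $K_{p,\,\chi^2}$ of~\cite{CCN21} is our $K_{p,2}$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{item:P} If $\KP$ and $K_{1,2}$ are finite, then $\CP(\mu P)\le\KP\,K_{1,2}$.
\item\label{item:LS} Let $1<\alpha<\infty$ and $1<p\le\infty$. If $\KLS$ and $K:=K_{p,\alpha}$ are finite, then
\begin{align}\label{eq:main}
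    \CLS(\mu P)\le\KLS\,\Bigl\{1+\frac{p^*}{\alpha-1}+9K\min\Bigl(1,\frac{p^*}{\log(eK)}\Bigr)\Bigr\}\,.
\end{align}
\end{enumerate}
\end{thm}

To express the sharpness of these bounds, let $S_{\rm P}(p,K)$ be the supremum of $\CP(\mu P)/\KP$ over all $\Gamma$, $P$, $\mu$ with $0<\KP<\infty$ and $K_{p,2}\le K$. Likewise, let $S_{\rm LS}(\alpha,p,K)$ be the supremum of $\CLS(\mu P)/\KLS$ subject to $0<\KLS<\infty$ and $K_{p,\alpha}\le K$.

\begin{thm}\label{thm:sharp}
There is a universal constant $c>0$ such that the following holds for every $K>1$.
\begin{enumerate}
\item $S_{\rm P}(1,K)=K$. Moreover, $K/4\le S_{\rm P}(p,K)\le K$ for $1<p\le\infty$, and $S_{\rm P}(p,K)=\infty$ for $p<1$.
\item For $1<\alpha<\infty$ and $1<p\le\infty$,
\begin{align*}
    S_{\rm LS}(\alpha,p,K)\ge\max\Bigl\{1+\frac{p^*}{\alpha-1}\,,\;cK\min\Bigl(1,\frac{p^*}{\log(eK)}\Bigr)\Bigr\}\,.
\end{align*}
If $p=1$ or $\alpha=1$, then $S_{\rm LS}(\alpha,p,K)=\infty$.
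\end{enumerate}
\end{thm}

The examples in the proof have two components. When $\mu$ is unconstrained, there is a general reason why these suffice.

\begin{thm}\label{thm:two}
If $\sX_0\subseteq\sX$ is a Borel set with $\mu(\sX_0)=1$, then
\begin{align*}
    \CLS(\mu P)\le\sup_{x,x'\in\sX_0}\;\sup_{0\le q\le1}\CLS\bigl((1-q)P_x+qP_{x'}\bigr)\,,
\end{align*}
and the same holds with $\CP$ on both sides.
\end{thm}

As in~\cite{CCN21}, the proof of Theorem~\ref{thm:main} starts from the decompositions
\begin{align}
    \var_{\mu P}f&=\E\var_{P_X}f+\var\E_{P_X}f\,,\label{eq:dec_var}\\
    \ent_{\mu P}g&=\E\ent_{P_X}g+\ent\E_{P_X}g\,.\label{eq:dec_ent}
\end{align}
In~\cite{CCN21}, each component is then compared with the mixture. We compare it instead with a single component $P_{x_0}$, the \emph{anchor}, whose own functional inequality is available. We average over the anchor only at the end.

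\begin{proof}[Proof of Theorem~\ref{thm:main}~\eqref{item:P}]
Let $v(x)=\var_{P_x}f$. For $\mu$-almost every $x_0$, the Cauchy--Schwarz inequality gives
\begin{align*}
    \var\E_{P_X}f\le\E\bigl[(\E_{P_X}f-\E_{P_{x_0}}f)^2\bigr]\le v(x_0)\,\E\chi^2(P_X\mmid P_{x_0})\,.
\end{align*}
Take square roots, integrate in $x_0$ against $\mu$, and apply the Cauchy--Schwarz inequality again. This yields $\var\E_{P_X}f\le(K_{1,2}-1)\E v(X)$. By~\eqref{eq:dec_var}, $\var_{\mu P}f\le K_{1,2}\E v(X)\le K_{1,2}\,\KP\E_{\mu P}\Gamma(f)$.
\end{proof}

The second part needs two lemmas. Both involve the increasing convex function
\begin{align*}
    \Psi(s):=s\log(e+s)\,,\qquad s\ge0\,.
\end{align*}
The first is a version of the change-of-measure inequality~\cite[Lemma 1]{CCN21} for general R\'enyi orders, with $\Psi(s)$ in place of $s$. The extra logarithm is what turns $K$ into $K/\log K$.

\begin{lem}\label{lem:change}
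Let $\alpha>1$ and $D_\alpha(\pi\mmid\rho)<\infty$. If $g\ge0$ is bounded and $s:=\E_\pi g>0$, then
\begin{align*}
    \Psi(s)\le\E_\rho\Psi(g)\,\exp\Bigl\{D_\alpha(\pi\mmid\rho)+\frac{\ent_\pi g}{(\alpha-1)\,s}\Bigr\}\,.
\end{align*}
\end{lem}

\begin{proof}
Let $h=\D\pi/\D\rho$, $\D\pi_g=(g/s)\,\D\pi$, and $\ell(r)=\log(e+r)$. The function $\log h$ is $\pi$-integrable, because $h^{\alpha-1}$ and $h^{-1}$ are. By Jensen's inequality,
\begin{align*}
    \E_\rho\Psi(g)\ge s\E_{\pi_g}\frac{\ell(g)}h\ge s\exp\bigl\{\E_{\pi_g}\log\ell(g)-\E_{\pi_g}\log h\bigr\}\,.
\end{align*}
The function $r\mapsto r\log\ell(r)$ is convex: since $\ell\ge1$, its second derivative
\begin{align*}
    \frac{2\,(e+r)\,\ell(r)-r\,(1+\ell(r))}{(e+r)^2\,\ell(r)^2}
\end{align*}
is positive. Hence $\E_{\pi_g}\log\ell(g)=s^{-1}\E_\pi[g\log\ell(g)]\ge\log\ell(s)$. Finally, the first inequality in~\eqref{eq:variational}, applied under $\pi$ to $h^{\alpha-1}$, gives
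\begin{align*}
    \E_{\pi_g}\log h\le\frac{\ent_\pi g}{(\alpha-1)\,s}+D_\alpha(\pi\mmid\rho)\,.
\end{align*}
The three estimates together prove the lemma.
\end{proof}

For $k\ge1$, let $W(k):=\Psi^{-1}(4k)$, and note that $W(k)\ge1$.

\begin{lem}\label{lem:pointwise}
Let $k\ge1$ and $W=W(k)$. Suppose that $s,z>0$ and $a\ge0$ satisfy $\Psi(s)\le4kz\,e^{a/s}$. Then, for $1<p<\infty$,
\begin{align*}
    s\log\frac sW\le p^*a+z^p\min\Bigl\{4k,\frac{(p^*-1)\,W}e\Bigr\}\,.
\end{align*}
If $z\le1$, then $s\log(s/W)\le a$.
\end{lem}

\begin{proof}
We may assume $s>W$. Then $y:=\Psi(s)/\Psi(W)$ satisfies $y\ge s/W$, and the hypothesis reads $\log y\le\log z+a/s$. This gives the last assertion. Subtracting $p^{-1}\log y$ from both sides and multiplying by $p^*s$ gives
\begin{align*}
    s\log\frac sW\le s\log y\le p^*a+(p^*-1)\,s\log\frac{z^p}y\,.
\end{align*}
Since $\log r\le r/e$ and $s/y\le W$, the last term is at most $z^p\,(p^*-1)\,W/e$. It remains to prove the bound with $4k$. If $z^p\le y$, the last term is nonpositive. If $z^p>y$, then $s\log(s/W)\le\Psi(s)=4ky\le4kz^p$.
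\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\eqref{item:LS}]
Fix $f\in\cA$. Let $\cE(x):=\KLS\E_{P_x}\Gamma(f)$ and $\bar\cE:=\E\cE(X)=\KLS\E_{\mu P}\Gamma(f)$. For $\mu$-almost every $x$,
\begin{align}\label{eq:local}
    \var_{P_x}f\le\cE(x)\qquad\text{and}\qquad\ent_{P_x}(f-c)^2\le2\cE(x)\quad\text{for all }c\in\R\,.
\end{align}
Let $k(x'):=\|\kappa_\alpha(X,x')\|_{L^p}$. Fix an anchor $x_0$ which satisfies~\eqref{eq:local} and has $k:=k(x_0)<\infty$, and let $W=W(k)$. For $\eta>\cE(x_0)$, define
\begin{align*}
    g:=\eta^{-1}\,(f-\E_{P_{x_0}}f)^2\,,\qquad u(x):=\E_{P_x}g\,.
\end{align*}
By~\eqref{eq:variational} with $h=e+g$, and by~\eqref{eq:local},
\begin{align*}
    \E_{P_{x_0}}\Psi(g)\le\ent_{P_{x_0}}g+\Psi\bigl(u(x_0)\bigr)\le2+\log(e+1)\le4\,.
\end{align*}
Apply Lemma~\ref{lem:change} with $\pi=P_x$ and $\rho=P_{x_0}$. For almost every $x$ with $u(x)>0$, it shows that the hypothesis of Lemma~\ref{lem:pointwise} holds with
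\begin{align*}
    s=u(x)\,,\qquad z=\frac{\kappa_\alpha(x,x_0)}k\,,\qquad a=\frac{2\cE(x)}{(\alpha-1)\,\eta}\,.
\end{align*}
As a function of $x$, $z$ has $L^p(\mu)$ norm $1$. Integrating the conclusion of that lemma (its last assertion, if $p=\infty$), we obtain
\begin{align}\label{eq:integrated}
    \E\Bigl[u(X)\log\frac{u(X)}W\Bigr]\le\frac{2p^*}{\alpha-1}\,\frac{\bar\cE}\eta+\min\Bigl\{4k,\frac{(p^*-1)\,W}e\Bigr\}\,.
\end{align}
Next we use~\eqref{eq:rothaus}, then~\eqref{eq:dec_ent}, and then~\eqref{eq:local} and~\eqref{eq:variational} with $T=eW$:
\begin{align*}
    \ent_{\mu P}f^2&\le\eta\,\{\ent_{\mu P}g+2\E_{\mu P}g\}\\
    &=\eta\,\{\E\ent_{P_X}g+\ent u(X)+2\E u(X)\}\\
    &\le2\bar\cE+\eta\,\Bigl\{\E\Bigl[u(X)\log\frac{u(X)}W\Bigr]+eW\Bigr\}\,.
\end{align*}
Insert~\eqref{eq:integrated} and let $\eta\searrow\cE(x_0)$. The result is
\begin{align}\label{eq:anchor}
    \Delta:=\ent_{\mu P}f^2-2\,\Bigl(1+\frac{p^*}{\alpha-1}\Bigr)\,\bar\cE\le\cE(x_0)\,B\bigl(k(x_0)\bigr)\,,
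\end{align}
where
\begin{align*}
    B(k):=eW(k)+\min\Bigl\{4k,\frac{(p^*-1)\,W(k)}e\Bigr\}\,.
\end{align*}

We now average over the anchor. The functions $W$ and $B$ are increasing and concave, and $\E k(X')\le K$. Since~\eqref{eq:anchor} holds for almost every $x_0$, the Cauchy--Schwarz and Jensen inequalities give
\begin{align*}
    \Delta\le\Bigl(\E\sqrt{\cE(X')\,B(k(X'))}\Bigr)^2\le\bar\cE\,\E B\bigl(k(X')\bigr)\le\bar\cE\,B(K)\,.
\end{align*}
We have proved that
\begin{align}\label{eq:sharper}
    \CLS(\mu P)\le\KLS\,\Bigl\{1+\frac{p^*}{\alpha-1}+\frac{B(K)}2\Bigr\}\,.
\end{align}
To estimate $B$, let $L=\log(eK)$ and $w=5K/L$. Then $\log w=L-1-\log(L/5)\ge4L/5$, so $\Psi(w)\ge4K$ and $W(K)\le5K/L$. Consequently $B(K)\le(5e+4)\,K$ and $B(K)\le ep^*\,W(K)\le5ep^*K/L$. Thus
\begin{align}\label{eq:B}
    B(K)\le18K\min\Bigl(1,\frac{p^*}{\log(eK)}\Bigr)\qquad\text{for all }K\ge1\,,
\end{align}
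and~\eqref{eq:main} follows.
\end{proof}

\begin{rmk}
For $\alpha=2$, the form~\eqref{eq:sharper} improves on~\eqref{eq:ccn} for all values of $p$ and $K$. Indeed, $W(K)\le W(1)\,K\le\frac52K$, so the factor in braces is less than $3\,(1+p^*)\,K$. Since $K\log K\ge K-1$, the log-Sobolev bound in~\eqref{eq:ccn} is at least $3\,(1+p^*)\,K$.
\end{rmk}

\begin{rmk}[a weaker hypothesis]\label{rmk:median}
Suppose only that $\|\kappa_\alpha(X,x')\|_{L^p}\le K$ for all $x'$ in a set of $\mu$-measure at least $1/2$. This set contains an admissible anchor with $\cE(x_0)\le2\bar\cE$. By~\eqref{eq:anchor} and~\eqref{eq:B}, the bound~\eqref{eq:main} still holds, with $18$ in place of $9$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bounds follow from Theorem~\ref{thm:main}. A single component shows that $S_{\rm P}\ge1$ and $S_{\rm LS}\ge1$. For the other lower bounds, take $\sX=\sY=\{0,1\}$, $P_0=\Ber(a)$, $P_1=\Ber(b)$, and $\mu=\Ber(q)$. Then $\mu P=\Ber(m)$ with $m=(1-q)\,a+qb$, and for $p<\infty$,
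\begin{align*}
    K_{p,\alpha}^p=1+q\,(1-q)\,\{\kappa_\alpha(1,0)^p+\kappa_\alpha(0,1)^p-2\}\,.
\end{align*}
Let $\Gamma(f)(y)=w(y)\,(f(1)-f(0))^2$, where $w$ is a positive affine function on $[0,1]$. The Poincar\'e and log-Sobolev constants of $\Ber(z)$ are $H_{\rm P}(z)/w(z)$ and $H_{\rm LS}(z)/w(z)$, where, by~\cite[Theorem A.2]{DS96},
\begin{align*}
    H_{\rm P}(z)=z\,(1-z)\,,\qquad H_{\rm LS}(z)=\frac{z\,(1-z)}{2\,(1-2z)}\log\frac{1-z}z\,,
\end{align*}
with $H_{\rm LS}(1/2)=1/4$. Note that $H_{\rm LS}(z)\sim\frac12z\log(1/z)$ as $z\to0$, and hence $H_{\rm LS}(z)\asymp z\log(1/z)$ on $(0,1/2]$.

Let $H$ be either function, and choose $w$ to agree with $H$ at $a$ and $b$. Provided that $w$ is positive, both components have constant $1$, while the mixture has constant
\begin{align}\label{eq:ratio}
    \frac{H(m)}{(1-q)\,H(a)+q\,H(b)}\,.
\end{align}
Positivity holds for $H_{\rm P}$ by strict concavity. It also holds whenever $b=1-a$, since we may then take $w$ constant. In this \emph{symmetric} case, if $a,q\le1/2$, we have
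\begin{align}\label{eq:symmetric}
    q\le m\le\frac12\,,\qquad\kappa_\alpha\le\frac1a\,,\qquad K_{p,\alpha}^p\le1+\frac{2q}{a^p}\quad(p<\infty)\,.
\end{align}

\emph{Poincar\'e inequality.} Fix $1<K'<K$, and take $b=1-\varepsilon$, $q=\varepsilon^2$, and $a=\varepsilon^2/(K'-1)$. As $\varepsilon\to0$,
\begin{align*}
    K_{1,2}=1+q\,(1-q)\,(b-a)^2\,\Bigl\{\frac1{a\,(1-a)}+\frac1{b\,(1-b)}\Bigr\}\to K'\,,
\end{align*}
and~\eqref{eq:ratio} is asymptotic to $(a+q)/a=K'$. Hence $S_{\rm P}(1,K)=K$.

For $K\ge2$, the symmetric example with $q=1/2$ and $a=1/K$ gives $S_{\rm P}(p,K)\ge K/4$ for every $p$. For $p<1$, take the symmetric example with $q=\frac12\,(K^p-1)\,a^p$ and let $a\to0$. Then $K_{p,2}\le K$ by~\eqref{eq:symmetric}, while~\eqref{eq:ratio} is at least $q/(2a)\to\infty$.

\emph{Log-Sobolev inequality, first term.} Let $0<s<p^*/(\alpha-1)$. Then we can choose $r$ with $1+s<r<\alpha^*+s/p$. Take $b=\varepsilon$, $q=\varepsilon^s$, and $a=\varepsilon^r$. For small $\varepsilon$ we have $H_{\rm LS}(a)<H_{\rm LS}(b)$ and $H_{\rm LS}(a)/a>H_{\rm LS}(b)/b$, so $w$ is positive. Moreover,
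\begin{align*}
    \kappa_\alpha(0,1)\le\frac{1-a}{1-b}\,,\qquad\kappa_\alpha(1,0)^{\alpha-1}\le1+\varepsilon^{(\alpha-1)(\alpha^*-r)}\,.
\end{align*}
The upper bound on $r$ therefore ensures that $K_{p,\alpha}\to1$ as $\varepsilon\to0$, also when $p=\infty$. The lower bound on $r$ ensures that $m\sim\varepsilon^{1+s}$ and that the denominator of~\eqref{eq:ratio} is asymptotic to $\frac12\,\varepsilon^{1+s}\log(1/\varepsilon)$. So~\eqref{eq:ratio} tends to $1+s$, and $S_{\rm LS}\ge1+p^*/(\alpha-1)$. As $K_{p,\alpha}$ is nondecreasing in $p$ and $\alpha$, letting $p\searrow1$ or $\alpha\searrow1$ proves the assertion about the endpoints.

\emph{Log-Sobolev inequality, second term.} We may assume $K\ge6$. Take the symmetric example with
\begin{align*}
    \tau=\min\{p^*,\log(eK)\}\ge1\,,\qquad q=e^{-\tau}\,,\qquad a=\frac{3q^{1/p}}K\,.
\end{align*}
By~\eqref{eq:symmetric}, $K_{p,\alpha}\le K$. Up to universal constants, $H_{\rm LS}(m)\gtrsim q\tau$ and $H_{\rm LS}(a)\lesssim a\log(eK)$. Thus~\eqref{eq:ratio} is at least a universal multiple of
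\begin{align*}
    \frac{K\tau\,e^{-\tau/p^*}}{\log(eK)}\ge\frac Ke\min\Bigl(1,\frac{p^*}{\log(eK)}\Bigr)\,.\qquad\qedhere
\end{align*}
\end{proof}

Appendix~\ref{scn:line} shows that the log-Sobolev examples can also be realized on the real line with the usual gradient.

The proof of Theorem~\ref{thm:two} uses the classical fact that optimizing a linear functional of $\mu$ under one moment constraint leads to two-point measures~\cite{Hoe55}. Ordentlich and Polyanskiy~\cite{OP} used this principle to reduce strong data processing constants to binary inputs.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $C<\infty$ be the supremum in the statement. Fix $f\in\cA$, and set
\begin{align*}
    u(x)=\E_{P_x}f^2\,,\quad v(x)=\E_{P_x}[f^2\log f^2-2C\,\Gamma(f)]\,,\quad F(m)=m\log m\,.
\end{align*}
For any mixing distribution $\nu$, the inequality~\eqref{eq:lsi} for $\nu P$ and $f$ says that $\E_\nu v\le F(\E_\nu u)$. Let $m=\E_\mu u$ and $\tilde v=v-F(m)$. We must show that $\E_\mu\tilde v\le0$.

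If $x\in\sX_0$ and $u(x)=m$, then $\tilde v(x)\le0$. If $x,x'\in\sX_0$ and $u(x)<m<u(x')$, we apply the inequality to the measure $\nu$ on $\{x,x'\}$ with $\E_\nu u=m$, and find
\begin{align*}
    (u(x')-m)\,\tilde v(x)+(m-u(x))\,\tilde v(x')\le0\,.
\end{align*}
Integrate this over $\{u(x)<m<u(x')\}$ against $\mu\otimes\mu$. With $A:=\E_\mu(u-m)_+=\E_\mu(m-u)_+$, we get $A\int_{\{u\ne m\}}\tilde v\,\D\mu\le0$. If $A=0$, then $u=m$ almost surely. In either case, $\E_\mu\tilde v\le0$.

For the Poincar\'e inequality, use $u(x)=\E_{P_x}f$, $v(x)=\E_{P_x}[f^2-C\,\Gamma(f)]$, and $F(m)=m^2$.
\end{proof}

\section{Applications}\label{scn:applications}

\subsection{Gaussian convolutions}\label{scn:gaussian}

Let $\gamma_{x,t}$ be the Gaussian measure with mean $x$ and covariance $tI_d$, so that $\CLS(\gamma_{x,t})=t$. Let $\Phi$ be the standard normal distribution function. For $R>0$, let $\nu_R:=\frac12\,(\gamma_{-R,1}+\gamma_{R,1})$ on $\R$. Its density is
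\begin{align*}
    \varphi_R(y)=\frac1{\sqrt{2\pi}}\,e^{-(y^2+R^2)/2}\cosh(Ry)\,.
\end{align*}
We define
\begin{align*}
    \Lambda(R):=\CP(\nu_R)\,,\qquad J(R):=\frac14\int_\R\frac{\{\Phi(y+R)-\Phi(y-R)\}^2}{\varphi_R(y)}\,\D y\,.
\end{align*}
Thus $1/\Lambda(R)$ is the spectral gap of the operator $-g''+(y-R\tanh(Ry))\,g'$.

\begin{thm}\label{thm:gaussian}
Let $\mu$ be a probability measure on $\R^d$ whose support has diameter at most $2R$, and let $t>0$. Then
\begin{align*}
    \CP(\mu*\gamma_{0,t})\le\CLS(\mu*\gamma_{0,t})\le t\,\Lambda\bigl(R/\sqrt t\bigr)\,.
\end{align*}
Both inequalities are equalities when $\mu=\frac12\,(\delta_x+\delta_{-x})$ with $\|x\|=R$. Furthermore, $J(R)\le\Lambda(R)\le1+J(R)$ and $J(R)\le11\,e^{R^2/2}/R$ for all $R>0$, and
\begin{align*}
    \Lambda(R)\sim\Bigl(\frac\pi2\Bigr)^{3/2}\,\frac{e^{R^2/2}}R\qquad\text{as }R\to\infty\,.
\end{align*}
\end{thm}

Theorem~\ref{thm:two} reduces this to a problem in one dimension, but it leaves the weights of the two components arbitrary. We deal with all weights at once through a comparison principle, which bounds a log-Sobolev constant by a \emph{Poincar\'e} constant.

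\begin{prop}\label{prop:comparison}
Let $e^{-U}$ and $e^{-V}$ be smooth positive probability densities on $\R$, with $U$ even. Suppose that
\begin{align}\label{eq:modulus}
    V'(y)-V'(x)\ge2\,U'\Bigl(\frac{y-x}2\Bigr)\qquad\text{for all }x<y\,.
\end{align}
Then $\CLS(e^{-V})\le\CP(e^{-U})$.
\end{prop}

With $\CP$ on the left, comparisons of this kind are known, by coupling~\cite{CW97} and by a two-point maximum principle~\cite{AC11,AN12}. We apply that maximum principle to the logarithm of a log-Sobolev extremal in the sense of Rothaus~\cite{Rot81}. The point is that the nonlinear term of the equation cancels. The idea of estimating a Lipschitz seminorm of the logarithm of an extremal appears, for finite Markov chains, in~\cite{Mun23,CMS24}. Conforti~\cite{Con24} used reflection coupling for Hamilton--Jacobi equations, with the same $\tanh$ profile that arises below.

\begin{proof}
We may assume $\lambda:=1/\CP(e^{-U})>0$. Fix $0<\beta<\lambda$ and $L>0$, and let $\rho_L$ be the normalized restriction of $e^{-V}$ to $I=[-L,L]$. It suffices to show that
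\begin{align}\label{eq:interval}
    \ent_{\rho_L}u^2\le\frac2\beta\E_{\rho_L}[(u')^2]\qquad\text{for all }u\in H^1(I)\,,
\end{align}
since we can then let $L\to\infty$ and $\beta\nearrow\lambda$.

\emph{Step 1: the model eigenfunction.} Let $g$ be the first eigenfunction of the regular Sturm--Liouville problem
\begin{align*}
    -g''+U'g'=\lambda_L\,g\quad\text{on }[0,L+1]\,,\qquad g(0)=0\,,\quad g'(L+1)=0\,.
\end{align*}
Then $\lambda_L>0$, and we may take $g>0$ on $(0,L+1]$. The identity $e^{-U(s)}g'(s)=\lambda_L\int_s^{L+1}g\,e^{-U}$ shows that $g'>0$ on $[0,L]$. Extend $g$ by a constant to $[0,\infty)$, and then to an odd function on $\R$. The extension is $C^1$ and centered under $e^{-U}$, and its Rayleigh quotient is at most $\lambda_L$. By the Poincar\'e inequality and smoothing, $\lambda\le\lambda_L$.

\emph{Step 2: the extremal.} Consider
\begin{align*}
    F(u)=\E_{\rho_L}[(u')^2]-\frac\beta2\E_{\rho_L}[u^2\log u^2]\,,\qquad u\in H^1(I)\,,\quad\E_{\rho_L}u^2=1\,.
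\end{align*}
Under the constraint, $\E_{\rho_L}[u^2\log u^2]\le2\log\|u\|_\infty$ and $\|u\|_\infty\le1+C\,\|u'\|_{L^2(\rho_L)}$. So minimizing sequences are bounded in $H^1(I)$, which embeds compactly in $C(I)$. Hence $F$ has a minimizer $u$, and we may take $u\ge0$. Since $r\mapsto r^2\log r^2$ is $C^1$, the minimizer is a $C^2$ solution of
\begin{align*}
    u''-V'u'+\beta\,u\log u+c\,u=0\,,\qquad u'(\pm L)=0\,,
\end{align*}
for some constant $c$.

We claim that $u>0$. At a zero of $u$, the derivative $u'$ also vanishes, and so does $G:=u^2+(u')^2$. The function $r\mapsto r\,(1+|\log r|)$ is increasing, so the equation implies $|G'|\le C\,G\,(1+|\log G|)$ wherever $G>0$. Thus $\log(1+|\log G|)$ is Lipschitz on each component of $\{G>0\}$. Since $G\not\equiv0$, it follows that $G$ has no zero, which proves the claim. The function $\phi:=\log u$ therefore satisfies
\begin{align}\label{eq:hj}
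    \phi''+(\phi')^2-V'\phi'+\beta\phi=-c\,,\qquad\phi'(\pm L)=0\,.
\end{align}

\emph{Step 3: the extremal is constant.} Suppose that $\phi$ is not constant. For $\delta\ge0$, put
\begin{align*}
    A_\delta:=\sup_{-L\le x<y\le L}\frac{|\phi(y)-\phi(x)|}{2\,\{g(\frac{y-x}2)+\delta\}}\,.
\end{align*}
Since $g'>0$ on $[0,L]$, we have $0<A_0<\infty$. Also $A_\delta\nearrow A_0$ as $\delta\searrow0$. For $\delta>0$ the quotient is continuous and vanishes on the diagonal, so the supremum is attained at some pair $x<y$. Let $s=(y-x)/2$, and let $\sigma$ be the sign of $\phi(y)-\phi(x)$. The function
\begin{align*}
    Z(\xi,\zeta):=\sigma\,\{\phi(\zeta)-\phi(\xi)\}-2A_\delta\,g\Bigl(\frac{\zeta-\xi}2\Bigr)\,,\qquad-L\le\xi\le\zeta\le L\,,
\end{align*}
attains its maximum at $(x,y)$. If $y=L$, then $\partial_\zeta Z(x,y)=-A_\delta\,g'(s)<0$, which is impossible. If $x=-L$, then $\partial_\xi Z(x,y)=A_\delta\,g'(s)>0$, which is also impossible. So the maximum is interior. The first-order conditions, and the second-order condition in the direction $(-1,1)$, give
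\begin{align*}
    \sigma\phi'(x)=\sigma\phi'(y)=A_\delta\,g'(s)\,,\qquad\sigma\,\{\phi''(y)-\phi''(x)\}\le2A_\delta\,g''(s)\,.
\end{align*}
Subtract~\eqref{eq:hj} at $x$ from~\eqref{eq:hj} at $y$. The terms $(\phi')^2$ cancel, and by~\eqref{eq:modulus},
\begin{align*}
    \beta\,|\phi(y)-\phi(x)|&=-\sigma\,\{\phi''(y)-\phi''(x)\}+A_\delta\,g'(s)\,\{V'(y)-V'(x)\}\\
    &\ge2A_\delta\,\{-g''(s)+U'(s)\,g'(s)\}=2A_\delta\,\lambda_L\,g(s)\,.
\end{align*}
The left side is at most $2\beta A_0\,g(s)$. Hence $\beta A_0\ge\lambda_LA_\delta$, and letting $\delta\searrow0$ gives $\beta\ge\lambda_L\ge\lambda$, a contradiction. Therefore $u\equiv1$ and $\min F=0$, which is~\eqref{eq:interval}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
By scaling, assume $t=1$. By Theorem~\ref{thm:two}, with $\sX_0$ the support of $\mu$, it suffices to bound the log-Sobolev constant of $(1-q)\,\gamma_{x,1}+q\,\gamma_{x',1}$ when $r:=\|x-x'\|/2\le R$. We may assume $0<q<1$, since a single Gaussian corresponds to $r=0$. After an isometry, this measure is the product of a standard Gaussian on $\R^{d-1}$ and a measure $e^{-V}$ on $\R$ with
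\begin{align*}
    V'(y)=y-r\tanh(ry+h)\,,\qquad h=\frac12\log\frac q{1-q}\,.
\end{align*}
For $a>b$,
\begin{align*}
    \tanh a-\tanh b=\frac{2\sinh(a-b)}{\cosh(a+b)+\cosh(a-b)}\le\frac{2\sinh(a-b)}{1+\cosh(a-b)}=2\tanh\frac{a-b}2\,.
\end{align*}
Since $r\tanh(rs)\le R\tanh(Rs)$ for $s\ge0$, condition~\eqref{eq:modulus} holds with $U'(s)=s-R\tanh(Rs)$, that is, with $e^{-U}=\varphi_R$. Proposition~\ref{prop:comparison} gives $\CLS(e^{-V})\le\Lambda(R)$. The case $r=0$ shows that $\Lambda(R)\ge1$, so the upper bound follows by tensorization. For the symmetric two-point measure, test functions of one coordinate give $\CP(\mu*\gamma_{0,1})\ge\Lambda(R)$, so equality holds throughout.

It remains to estimate $\Lambda$. We use the mean-difference argument of~\cite{CM10}. Let $N(y)=\Phi(y+R)-\Phi(y-R)$. By~\eqref{eq:dec_var} and an integration by parts,
\begin{align*}
    \var_{\nu_R}f=\frac12\,\{\var_{\gamma_{-R,1}}f+\var_{\gamma_{R,1}}f\}+\frac14\,\Bigl(\int_\R f'N\Bigr)^2\,.
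\end{align*}
Normalize $\E_{\nu_R}[(f')^2]=1$. The first term then lies in $[0,1]$, and by duality in $L^2(\nu_R)$ the supremum of the second term is $J(R)$. Hence $J\le\Lambda\le1+J$. Finally,
\begin{align*}
    J(R)=\frac{\sqrt{2\pi}}4\,e^{R^2/2}\int_\R\frac{N(y)^2\,e^{y^2/2}}{\cosh(Ry)}\,\D y\,.
\end{align*}
For $|y|\le R$ the integrand is at most $2e^{-R|y|/2}$. For $|y|\ge R$ we have $N(y)\le e^{-(|y|-R)^2/2}$, so the integrand is at most $2e^{-(|y|-R)^2/2-R^2/2}\le2e^{-y^2/4}$. It is thus bounded by $2e^{-R|y|/4}$ everywhere, which gives $J(R)\le4\sqrt{2\pi}\,e^{R^2/2}/R\le11\,e^{R^2/2}/R$. After the substitution $z=Ry$, dominated convergence shows that the integral is asymptotic to $R^{-1}\int_\R\D z/\cosh z=\pi/R$.
\end{proof}

\begin{rmk}
The constant in Talagrand's $T_2$ inequality lies between $\CP$ and $\CLS$~\cite{OV00}. So $t\,\Lambda(R/\sqrt t)$ is also the optimal $T_2$ constant for this class of measures.
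\end{rmk}

\begin{rmk}
If $U$ is even and $U''$ is nondecreasing on $[0,\infty)$, then $V=U$ satisfies~\eqref{eq:modulus}. Proposition~\ref{prop:comparison} therefore shows that $\CLS(e^{-U})=\CP(e^{-U})$ for all such potentials, including the symmetric quartic double wells.
\end{rmk}

\subsection{Extension to sub-Gaussian tails}

Suppose now that one of the following conditions holds:
\begin{align}
    \iint e^{\|x-x'\|^2/\sigma^2}\,\D\mu(x)\,\D\mu(x')&\le M\,,\label{eq:sg_pair}\\
    \int e^{\|x\|^2/\sigma^2}\,\D\mu(x)&\le M\,.\label{eq:sg_one}
\end{align}
Under~\eqref{eq:sg_pair}, a dimension-free log-Sobolev inequality for $\mu*\gamma_{0,t}$ was proved in~\cite[Theorem 2]{CCN21} for $t>\sigma^2$. Under~\eqref{eq:sg_one}, Wang and Wang~\cite{WW16} proved that the constant is finite for $t>\sigma^2/2$, without an explicit bound. Block, Jia, Polyanskiy, and Rakhlin~\cite{BJPR} showed that it can be infinite for $t<\sigma^2/2$. R\'enyi orders close to $1$ give dimension-free bounds all the way to this threshold.

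\begin{thm}\label{thm:subgaussian}
Let $\theta:=2t/\sigma^2$.
\begin{enumerate}
\item If~\eqref{eq:sg_pair} holds and $1<\alpha<\theta$, then
\begin{align*}
    \CLS(\mu*\gamma_{0,t})\le t\,\Bigl\{1+\frac\theta{(\alpha-1)\,(\theta-\alpha)}+9M^{\alpha/\theta}\Bigr\}\,.
\end{align*}
\item If~\eqref{eq:sg_one} holds and $\beta:=\theta^{1/3}>1$, then
\begin{align*}
    \CLS(\mu*\gamma_{0,t})\le t\,\Bigl\{1+\frac\beta{(\beta-1)^2}+18\,(2M)^{1/(\beta-1)}\Bigr\}\,.
\end{align*}
\item If $\theta\le1$, then $\CLS(\mu*\gamma_{0,t})$ is unbounded over the measures $\mu$ on $\R$ which satisfy both conditions with $M=3$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $D_\alpha(\gamma_{x,t}\mmid\gamma_{x',t})=\alpha\,\|x-x'\|^2/(2t)$. For the first part, take $p=\theta/\alpha$ in Theorem~\ref{thm:main}, so that $K_{p,\alpha}\le M^{\alpha/\theta}$.

For the second part, take $\alpha=p=\beta$. Then
\begin{align*}
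    p\log\kappa_\alpha(x,x')=\frac{\|x-x'\|^2}{\beta\sigma^2}\le\frac{\|x\|^2}{\sigma^2}+\frac{\|x'\|^2}{(\beta-1)\,\sigma^2}\,.
\end{align*}
By Markov's inequality, $e^{\|x'\|^2/\sigma^2}\le2M$ on a set of $\mu$-measure at least $1/2$. On this set $\|\kappa_\alpha(X,x')\|_{L^p}\le(2M)^{1/(\beta-1)}$, and Remark~\ref{rmk:median} applies.

For the third part, assume $t=1$, and let $\mu=(1-q)\,\delta_0+q\,\delta_r$ with $r>0$ and $q=e^{-r^2/2}$. Both conditions hold with $M=3$. The measure $\nu=\mu*\gamma_{0,1}$ satisfies $\nu([r,\infty))\le q$ and $\nu([r+1,\infty))\ge q\,\Phi(-1)$. Choose a smooth $f$ with $|f'|\le2$ which equals $0$ on $(-\infty,r]$ and $1$ on $[r+1,\infty)$. Then $\E_\nu[(f')^2]\le4q$, while Jensen's inequality gives
\begin{align*}
    \ent_\nu f^2\ge\E_\nu[f^2]\log\frac1{\nu(f\ne0)}\ge q\,\Phi(-1)\,\frac{r^2}2\,.
\end{align*}
Hence $\CLS(\nu)\ge\Phi(-1)\,r^2/16$, which is unbounded in $r$.
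\end{proof}

\subsection{Mixtures of two distributions}

For the mixture $(1-q)P_0+qP_1$, the bound of~\cite{Sch19} needs only one of the two chi-squared divergences to be finite, but in general it diverges as $q\to0$. The bound of~\cite{CCN21} is uniform in $q$, but it needs both. Remark~\ref{rmk:median}, applied with $p=\infty$ and the heavier component as anchor, gives a uniform bound from a single divergence of any order.

\begin{cor}
Let $\alpha>1$, and suppose that $D:=D_\alpha(P_1\mmid P_0)$ is finite. Then, for all $0\le q\le1/2$,
\begin{align*}
    \CLS\bigl((1-q)P_0+qP_1\bigr)\le\max\{\CLS(P_0),\CLS(P_1)\}\,\Bigl\{\alpha^*+\frac{18\,e^D}{1+D}\Bigr\}\,.
\end{align*}
\end{cor}

\appendix

\section{Rothaus's lemma}\label{scn:rothaus}

To prove~\eqref{eq:rothaus}, we may assume that $c\ne0$ and, by uniform approximation, that $h$ is nonconstant and takes finitely many values. Let $N(r)=\E_\rho(c+rh)^2$ and $\psi(r)=\ent_\rho(c+rh)^2$. Then $\psi$ is $C^1$, with $\psi(0)=\psi'(0)=0$. Except at finitely many points $r$,
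\begin{align*}
    \psi''(r)=2\E_\rho\Bigl[h^2\log\frac{(c+rh)^2}{N(r)}\Bigr]+4\E_\rho h^2-\frac{N'(r)^2}{N(r)}\le2\ent_\rho h^2+4\E_\rho h^2\,,
\end{align*}
by~\eqref{eq:variational}. Integrating twice over $[0,1]$ gives~\eqref{eq:rothaus}.

\section{The examples on the real line}\label{scn:line}

Consider one of the log-Sobolev examples from the proof of Theorem~\ref{thm:sharp}, and let $w_0=w(a)$ and $w_1=w(b)$. With $\mathrm{Leb}$ the uniform measure on $[0,1]$, define
\begin{align*}
    P_x^\eta:=(1-\eta w_x)\,P_x+\eta w_x\,\mathrm{Leb}\,,\qquad x\in\{0,1\}\,,
\end{align*}
as measures on $\R$ with $\Gamma(f)=(f')^2$. As $\eta\to0$, the R\'enyi divergences between these measures converge to those between $P_0$ and $P_1$.

Given the values $f(0)$ and $f(1)$, we can choose $f$ with $f'(0)=f'(1)=0$ and with $\int_0^1(f')^2$ arbitrarily close to $(f(1)-f(0))^2$. Hence
\begin{align*}
    \liminf_{\eta\to0}\eta\,\CLS(\mu P^\eta)\ge\CLS(\mu P)\,.
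\end{align*}

Conversely, let $\int_0^1(f')^2=1$, and let $T=\E_{P_x}f^2+\sqrt\eta$, with $\eta\le1$. On $[0,1]$ we have $\bigl||f|-\sqrt T\bigr|\le2$, and therefore
\begin{align*}
    f^2\log\frac{f^2}T-f^2+T\le\frac{(f^2-T)^2}T=O(\eta^{-1/2})\,,
\end{align*}
uniformly in $f$. The $P_x$-expectation of the left side is at most $\ent_{P_x}f^2+\sqrt\eta$. So~\eqref{eq:variational} gives
\begin{align*}
    \ent_{P_x^\eta}f^2\le\ent_{P_x}f^2+O(\sqrt\eta)\le2w_x\,\CLS(P_x)+O(\sqrt\eta)\,,
\end{align*}
where we used $|f(1)-f(0)|\le1$. Since $\E_{P_x^\eta}[(f')^2]\ge\eta w_x$, we conclude that $\limsup_{\eta\to0}\eta\,\CLS(P_x^\eta)\le\CLS(P_x)$. Thus the ratio $\CLS(\mu P^\eta)/\max_x\CLS(P_x^\eta)$ is, in the limit, at least that of the original example.

\end{document}
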